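\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\RR{{\mathbb{R}}}
\def\io{\int_\Omega }
\def\ido{\int_{\partial \Omega}}
\def\dv{\operatorname{div}}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\z{{\bf z}}
\def\n{{\bf n}}
\def\HH{\mathcal H^{N-1}}
\def\Sob{\mathcal S}

\begin{document}

\title[Limits of $p$--Laplacian solutions]{Elliptic equations involving the $1$--Laplacian: the limits of $p$--Laplacian solutions and the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which bounded solutions of a Dirichlet problem for the $1$--Laplacian with a continuous source are limits of solutions of $p$--Laplacian problems, uniformly small perturbations of the source being allowed. In every dimension, the level sets of a limit satisfy conditions of Rankine--Hugoniot and Ole\u{\i}nik type, with the mean curvature in place of the shock speed. Up to dimension seven these conditions are also sufficient. For the solutions so selected we prove, in every dimension, theorems of Poho\v{z}aev and Gidas--Ni--Nirenberg type, both of which fail for the usual solutions.
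\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the limit $p\to1$ in Dirichlet problems with a source term. The model for the limit problem is
\begin{equation}\label{model}
\left\{
\begin{array}{cl}
-\dv\left(\dfrac{Du}{|Du|}\right)=|u|^{q-1}u & \hbox{ in } \Omega,\\[4mm]
u=0 & \hbox{ on } \partial\Omega,
\end{array}
\right.
\end{equation}
where $q>0$ and $\Omega\subset\RR^N$ ($N\ge2$) is a bounded domain. We want to decide which of its solutions come from solutions of
\begin{equation}\label{pmodel}
-\Delta_pu=|u|^{q-1}u\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\partial\Omega .
\end{equation}

For $1<p<N$, problem \eqref{pmodel} is governed by the Sobolev exponent $p^*$. It has a positive solution if $p-1<q<p^*-1$. If $q>p^*-1$ and $\Omega$ is star-shaped, the Poho\v{z}aev identity excludes nontrivial bounded solutions \cite{Po,GV}. In a ball, bounded positive solutions are radial \cite{GNN,Br2}.

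For $p=1$ one works in $BV(\Omega)$ and, following \cite{ABCM}, replaces $Du/|Du|$ by a bounded vector field paired with $Du$ in the sense of \cite{Anze}. Molino Salas and Segura de Le\'on \cite{MS1} obtained two nontrivial bounded solutions of \eqref{model} for $q<\frac1{N-1}$, as limits of mountain pass solutions of \eqref{pmodel}. They also proved a Poho\v{z}aev type identity for solutions with Sobolev regularity, and noticed that it puts no restriction on $q$: in a ball there is a constant solution for every $q>0$. In fact, $(N/r)^{1/q}\chi_B$ solves \eqref{model} for every $q$ and every ball $B\subset\Omega$ of radius $r$. So the equation sees neither the critical exponent nor the shape of the domain. This is a real loss, since the same notion of solution is used throughout the literature, both for limits of $p$--Laplacian problems and for critical points (see for instance \cite{OP,AOP}).

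Two earlier works address this difficulty. For radial solutions of Gelfand type problems in a ball, Molino and Segura de Le\'on \cite{MS2} single out the limits of $p$--Laplacian solutions by an additional identity. For eigenfunctions of the $1$--Laplacian, Milbers and Schuricht \cite{MiS} derive an additional necessary condition from inner variations (see also \cite{KS}). Both conditions correspond to relation \eqref{RH} below. We know of no characterization of the limits without radial symmetry.

Here we give one, for an arbitrary continuous source. Relation \eqref{RH} turns out to be insufficient in general. The missing conditions are inequalities, and they have the form of the entropy conditions for a scalar conservation law.

\subsection{Assumptions and main results}

We study the problem
\begin{equation}\label{problem}
\left\{
\begin{array}{cl}
-\dv\left(\dfrac{Du}{|Du|}\right)=f(x,u) & \hbox{ in } \Omega,\\[4mm]
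u=0 & \hbox{ on } \partial\Omega,
\end{array}
\right.\tag{$P$}
\end{equation}
under two standing hypotheses:
\begin{enumerate}
\item[(i)] $\Omega\subset\RR^N$, $N\ge2$, is a bounded domain of class $C^2$;
\item[(ii)] $f:\overline\Omega\times\RR\to\RR$ is continuous.
\end{enumerate}
No growth, sign or monotonicity condition is imposed. Functions on $\Omega$ are extended by zero. We set $F(x,s)=\int_0^sf(x,t)\,dt$,
\[
\|u\|=|Du|(\RR^N)=\io|Du|+\ido|u|,\qquad J(u)=\|u\|-\io F(x,u),
\]
and we write $f_{[a,b]}(x)$ for the mean value of $f(x,\cdot)$ over $[a,b]$, with $f_{[a,a]}(x)=f(x,a)$.

Let $u$ be a bounded solution of \eqref{problem} (Definition \ref{solution}), and let $u^-\le u^+$ be its lower and upper approximate limits. The boundaries of the sets $\{u>t\}$ have a bounded mean curvature $H$, defined $|Du|$--almost everywhere. We call $u$ \emph{admissible} if
\begin{equation}\label{oleinik}
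f_{[u^-,k]}\le H\le f_{[k,u^+]}\qquad\hbox{for all }k\in[u^-,u^+]
\end{equation}
holds $|Du|$--a.e.\ in $\Omega$, and if on $\partial\Omega$ the second inequality holds where the trace of $u$ is positive and the first where it is negative (Definition \ref{admissible}). At an interior jump, \eqref{oleinik} implies
\begin{equation}\label{RH}
H=\frac{F(x,u^+)-F(x,u^-)}{u^+-u^-}\,.
\end{equation}
If $F$ is read as a flux and $H$ as a shock speed, then \eqref{RH} is the Rankine--Hugoniot relation and \eqref{oleinik} is the chord condition of Ole\u{\i}nik \cite{Ol}. The requirement on $\partial\Omega$ corresponds to that of Bardos, Le Roux and N\'ed\'elec \cite{BLN}.

\begin{theorem}\label{teo1}
For $u\in BV(\Omega)\cap L^\infty(\Omega)$, consider the following statements.
\begin{enumerate}
\item[(a)] There are $p_n\to1^+$, $g_n\to0$ in $L^\infty(\Omega)$ and weak solutions $u_n\in W_0^{1,p_n}(\Omega)$ of
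\[
-\Delta_{p_n}u_n=f(x,u_n)+g_n
\]
such that $\sup_n\|u_n\|_\infty<\infty$ and $u_n\to u$ in $L^1(\Omega)$.
\item[(b)] $u$ is an admissible solution of \eqref{problem}.
\item[(c)] For all $M,\varepsilon>0$ there is $\delta>0$ such that
\[
J(v)\ge J(u)-\varepsilon\|v-u\|_1
\]
whenever $v\in BV(\Omega)$, $\|v\|_\infty\le M$ and $\|v-u\|_1\le\delta$.
\end{enumerate}
Then {\rm(c)}$\Rightarrow${\rm(a)}$\Rightarrow${\rm(b)} in every dimension. If $N\le7$, the three statements are equivalent.
\end{theorem}

Statement (c) says that $0$ belongs to the Fr\'echet subdifferential of $J$ in $L^1$, along uniformly bounded functions. So the theorem also identifies the variational notion of critical point that matches the limit $p\to1$. The equivalence is false without the terms $g_n$ (Example \ref{ex-torsion}). The restriction $N\le7$ serves only to exclude singular points of the level sets, and (b)$\Rightarrow$(c) holds in any dimension when there are none. We do not know whether it holds in their presence.

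Admissible solutions have the rigidity which is known for $p>1$. The next two results hold for all $N\ge2$. We denote by $\nu_\Omega$ the outer normal and by $H_\Omega$ the mean curvature of $\partial\Omega$, normalized to be $(N-1)/R$ for a ball of radius $R$.

\begin{theorem}\label{teo2}
Let $f=f(s)$ and let $u\ge0$ be an admissible solution of \eqref{problem}. Assume that $\Omega$ is a ball, or that $F(u)=H_\Omega u$ a.e.\ on $\partial\Omega$ (for instance, that $u$ has zero trace). Then, for every $t\ge0$, the set $\{u>t\}$ is, up to a null set, a finite union of balls with disjoint closures.
\end{theorem}

\begin{theorem}\label{teo3}
Consider problem \eqref{model}.
\begin{enumerate}
\item If $q>\frac1{N-1}$ and $x\cdot\nu_\Omega\ge0$ on $\partial\Omega$, the only admissible solution is $u=0$.
\item If $q=\frac1{N-1}$ and $x\cdot\nu_\Omega>0$ on $\partial\Omega$, a bounded solution $u\ge0$ is admissible if and only if
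\[
u=\sum_{i=1}^m\Big(\frac N{r_i}\Big)^{N-1}\chi_{B_{r_i}(x_i)}
\]
for some $m\ge0$ and some balls in $\Omega$ with disjoint closures.
\item If $q<\frac1{N-1}$, nontrivial admissible solutions exist, and none of them has zero trace. If $\Omega$ is a ball of radius $R$, the only nontrivial nonnegative one is the constant $(N/R)^{1/q}$.
\end{enumerate}
\end{theorem}

Let us describe the proofs and the ideas that they borrow. The inequalities \eqref{oleinik} come from the sign of $\frac{p-1}p|\nabla u_p|^p$. This quantity tends to zero in $L^1$, but it acts as a pressure inside the layers which become jumps. We bound it uniformly by the doubling method of Ishii and Lions \cite{IL}; a related estimate for $p$--harmonic functions is due to Moser \cite{Mo}. We then move each level set with its own velocity, and pass to the limit by Reshetnyak's theorem, as Luckhaus and Modica \cite{LM} did for phase transitions. For the converse we treat the level sets as almost minimal boundaries, as in \cite{CCN}, and calibrate them in the spirit of \cite{ABD}. Two calibrations are needed, one for the levels which move little and another for the rest. The step from (c) to (a) adapts the argument of Kohn and Sternberg \cite{KSt}. Theorem \ref{teo2} is a counterpart of Brock's local symmetry theorem \cite{Br2} and uses his continuous symmetrization.

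Section 2 contains the definitions and the facts on level sets that we need. Theorem \ref{teo1} is proved in Section 3. In Section 4 we obtain a Poho\v{z}aev identity, prove Theorems \ref{teo2} and \ref{teo3}, show that a bound on the Morse index forces the limit to be a step function, and give examples.

\section{Preliminaries}

We use \cite{AFP} for functions of bounded variation. The Lebesgue measure, perimeter, reduced boundary and outer normal of a set $E$ are denoted by $|E|$, $P(E)$, $\partial^*E$ and $\nu_E$. Integrals over boundaries are taken with respect to $\HH$. We let $\Sob$ be the constant in the Sobolev inequality $\|v\|_{N/(N-1)}\le\Sob\|v\|$, and we put $T_k(s)=\max\{-k,\min\{s,k\}\}$ and $G_k(s)=s-T_k(s)$. By (i), $\Omega$ has an exterior tangent ball of a fixed radius $R_\Omega$ at each boundary point, and $\nu_\Omega$ has an extension $\n\in C_c^1(\RR^N;\RR^N)$ with $|\n|\le1$.

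The following is the notion of solution of \cite{ABCM,MS1}. The pairing $(\z,Du)$ and the normal trace $[\z,\nu_\Omega]$ are those of \cite{Anze}.

\begin{definition}\label{solution}
A function $u\in BV(\Omega)\cap L^\infty(\Omega)$ is a bounded solution of \eqref{problem} if there is $\z\in L^\infty(\Omega;\RR^N)$ with $\|\z\|_\infty\le1$ such that $-\dv\z=f(x,u)$ in $\mathcal D'(\Omega)$, $(\z,Du)=|Du|$ in $\Omega$, and $[\z,\nu_\Omega]\in{\rm sign}(-u)$ on $\partial\Omega$.
\end{definition}

By Anzellotti's Green formula, the conditions $\|\z\|_\infty\le1$ and $-\dv\z=f(x,u)$ imply
\begin{equation}\label{dual}
\io f(x,u)\,v\le\|v\|\qquad\hbox{for all }v\in BV(\Omega).
\end{equation}
Given these, the other two conditions are equivalent to equality in \eqref{dual} for $v=u$.

\medskip

Let $E$ be a set of finite perimeter which is bounded or has bounded complement. It is a \emph{$\Lambda$--minimizer} if $P(E)\le P(V)+\Lambda|E\triangle V|$ whenever $E\triangle V$ is bounded. We recall the regularity theory of such sets (see \cite{Ta} and \cite[Chapters 21, 26 and 28]{Mag}).
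\begin{enumerate}
\item[(R1)] The set of points of density one of $E$ is open, and we identify $E$ with it. At each point of $\partial E$, both $E$ and its complement have positive lower density. Outside a closed singular set, $E$ is locally the subgraph of a $C^{1,\alpha}$ function. The singular set is empty if $N\le7$ and has dimension at most $N-8$ otherwise. A point of $\partial E$ touched by a ball contained in $E$ is regular.
\item[(R2)] If $\Lambda$--minimizers $E_n$ converge to $E$ in $L^1_{\rm loc}$, and their boundaries lie in a fixed compact set, then $E$ is a $\Lambda$--minimizer and $\partial E_n\to\partial E$ in the Hausdorff sense. In a cylinder around any regular point of $\partial E$, the sets $E_n$ are for large $n$ subgraphs of functions converging in $C^1$ to the one that describes $E$.
\end{enumerate}
Suppose that $E$ is locally the subgraph of $\gamma$. Comparison with the subgraphs of $\gamma+s\phi$ gives
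\begin{equation}\label{graph}
-\dv\frac{\nabla\gamma}{\sqrt{1+|\nabla\gamma|^2}}=H_E(x',\gamma(x')),\qquad|H_E|\le\Lambda,
\end{equation}
in the sense of distributions, and hence $\gamma\in W^{2,2}_{\rm loc}$. The second derivatives of two $W^{2,2}$ functions agree a.e.\ where the functions agree. So the mean curvatures of two such boundaries agree $\HH$--a.e.\ where they touch with the same normal. Since the singular set is $\mathcal H^{N-2}$--null, we also have
\begin{equation}\label{firstvar}
\int_{\partial E}(\dv X-\nu_E\cdot DX\,\nu_E)=\int_{\partial E}H_E\,X\cdot\nu_E,\qquad X\in C^1(\RR^N;\RR^N).
\end{equation}

Given a bounded solution $u$, we write $E_t=\{u>t\}\subset\RR^N$. We let $\mathcal F$ be the family of all the sets $\{u>t\}$ and $\{u\ge t\}$, $t\in\RR$. It is totally ordered by inclusion and sequentially compact in $L^1_{\rm loc}$.

\begin{lemma}\label{levels}
Let $u$ be a bounded solution of \eqref{problem}.
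\begin{enumerate}
\item If $t>0$, and $E=\{u>t\}$ or $E=\{u\ge t\}$, then $P(E)=\int_Ef(x,u)$. For every $v\in BV(\Omega)$ and a.e.\ $t\in\RR$,
\begin{equation}\label{global}
P(\{v>t\})-P(E_t)\ge\io f(x,u)\,(\chi_{\{v>t\}}-\chi_{E_t}).
\end{equation}
\item There is $\Lambda>0$ such that all members of $\mathcal F$ are $\Lambda$--minimizers.
\item Let $\nu=-Du/|Du|$. There is a Borel function $H$ with $|H|\le\Lambda$ such that, for a.e.\ $t$, we have $\nu_{E_t}=\nu$ and $H_{E_t}=H$ at $\HH$--a.e.\ point of $\partial E_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g=f(x,u)$. By \eqref{dual}, $\int_{E_t}g\le P(E_t)$ for $t>0$ and $-\int_{\RR^N\setminus E_t}g\le P(E_t)$ for $t<0$. Integrating in $t$ gives $\io gu\le\|u\|$, which is an equality. So equality holds for a.e.\ $t$, and it extends to the remaining sets by lower semicontinuity and \eqref{dual}. The same two inequalities hold for the level sets of $v$, and \eqref{global} follows.

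Let $t>0$ and let $V$ be a bounded set of finite perimeter. We have $P(V\cap\Omega)+P(V\cup\Omega)\le P(V)+P(\Omega)$ and $P(V\cup\Omega)\ge\int_{V\cup\Omega}\dv\n=P(\Omega)+\int_{V\setminus\Omega}\dv\n$. Hence
\[
P(E_t)\le P(V\cap\Omega)+\|g\|_\infty|E_t\triangle V|\le P(V)+(\|g\|_\infty+\|\dv\n\|_\infty)|E_t\triangle V| .
\]
For $t<0$ we argue with complements. The other members of $\mathcal F$ are limits of these, so (2) holds. By (R1), at every point $x$,
\begin{equation}\label{interval}
(u^-(x),u^+(x))\subset\{t:\ x\in\partial E_t\}\subset[u^-(x),u^+(x)].
\end{equation}

The assertion on $\nu$ follows from the coarea formula. By \eqref{firstvar} and the Radon--Nikodym theorem in $\RR^N\times\RR$, there is a Borel function $h(x,t)$ with $h(\cdot,t)=H_{E_t}$ for a.e.\ $t$. Where $u^-=u^+$, put $H(x)=h(x,u^+(x))$. The set $\{u^-<u^+\}$ is covered by the boundaries $\partial E_r$ with $r$ rational. There we put $H=H_{E_r}$, using the first such $r$ in a fixed enumeration. This function has the required property, because nested boundaries have the same mean curvature a.e.\ where they touch.
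\end{proof}

The coarea formula and \eqref{interval} give, for every bounded Borel function $\Phi(x,t)$,
\begin{equation}\label{disint}
\int_\RR\int_{\partial E_t}\Phi(x,t)\,d\HH dt=\int_{\RR^N}\Phi_{[u^-(x),u^+(x)]}(x)\,d|Du| ,
\end{equation}
where the subscript again denotes the mean value in $t$. At $\HH$--a.e.\ point of $\partial\Omega$, the values $u^\pm$ are $0$ and the trace of $u$. Moreover $(\nu,H)=(\nu_\Omega,H_\Omega)$ a.e.\ where the trace is positive, and $(\nu,H)=(-\nu_\Omega,-H_\Omega)$ a.e.\ where it is negative.

\begin{definition}\label{admissible}
A bounded solution $u$ of \eqref{problem} is admissible if
\begin{equation}\label{Eplus}
H(x)\le f_{[k,u^+(x)]}(x)\quad\hbox{for all }k\in[u^-(x),u^+(x)]\tag{$E^+$}
\end{equation}
at $|Du|$--a.e.\ point of $\Omega\cup\{u^+>0\}$, and
\begin{equation}\label{Eminus}
H(x)\ge f_{[u^-(x),k]}(x)\quad\hbox{for all }k\in[u^-(x),u^+(x)]\tag{$E^-$}
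\end{equation}
at $|Du|$--a.e.\ point of $\Omega\cup\{u^-<0\}$.
\end{definition}

\begin{remark}\label{rem-RH}\rm
Choosing $k=u^-$ in \eqref{Eplus} and $k=u^+$ in \eqref{Eminus}, we see that an admissible solution satisfies
\begin{equation}\label{RH2}
H=f_{[u^-,u^+]}\quad|Du|\hbox{--a.e.\ in }\Omega,\qquad F(x,u)\ge H_\Omega|u|\quad\hbox{a.e.\ on }\partial\Omega .
\end{equation}
If $f(x,\cdot)$ is nondecreasing, \eqref{RH2} is equivalent to admissibility. For any $f$, conditions \eqref{Eplus} and \eqref{Eminus} are equivalent at a point where $H=f_{[u^-,u^+]}$.
\end{remark}

\section{Proof of Theorem \ref{teo1}}

\subsection{Estimates independent of $p$}

The first lemma is a variant of the truncation argument in \cite[Section 3.2]{MS1}.

\begin{lemma}\label{sup}
Let $p>1$ and let $w\in W_0^{1,p}(\Omega)$ solve $-\Delta_pw=g\in L^N(\Omega)$. Put $A_k=\{|w|>k\}$. If $\Sob\|g\|_{L^N(A_k)}\le1$ for some $k>0$, then
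\[
\|w\|_\infty\le k+(N+1)\,\Sob\,|A_k|^{1/N}.
\]
\end{lemma}

\begin{proof}
For $h\ge k$, testing with $G_h(w)$ gives $\io|\nabla G_h(w)|^p\le\io|\nabla G_h(w)|$. Young's inequality $p|\xi|\le|\xi|^p+p-1$, used on $A_h$, then yields $\io|\nabla G_h(w)|\le|A_h|$. So the function $y(h)=\io|G_h(w)|$, whose derivative is $-|A_h|$, satisfies $y\le\Sob(-y')^{1+1/N}$. Thus $(y^{1/(N+1)})'\le-\Sob^{-N/(N+1)}/(N+1)$ as long as $y>0$. Since $y(k)\le\Sob|A_k|^{1+1/N}$, the bound follows.
\end{proof}

\begin{remark}\label{rem-MS}\rm
For the mountain pass solutions used in \cite{MS1}, the hypothesis of Lemma \ref{sup} holds with $k$ independent of $p$, by \cite[Lemma 3.1]{MS1}. Hence, under (i) and (ii), the two solutions found there satisfy (a) with $g_n=0$.
\end{remark}

\begin{lemma}\label{gradient}
Let $1<p\le2$ and $M\ge1$. Let $w\in W_0^{1,p}(\Omega)$ satisfy $\|w\|_\infty\le M$ and $\|\Delta_pw\|_\infty\le A$. Then
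\[
\|\nabla w\|_\infty\le\frac{4M\lambda}{p-1},\qquad\hbox{where }\lambda=A+\frac{N-1}{R_\Omega}+1 .
\]
In particular, $(p-1)\|\nabla w\|_\infty^p$ is bounded independently of $p$.
\end{lemma}

\begin{proof}
Let $\omega(r)=4M(1-e^{-\lambda r/(p-1)})$. Then $(p-1)\omega''=-\lambda\omega'$, and $\omega'\ge1$ wherever $\omega\le2M$. The function $w$ is continuous on $\overline\Omega$, and it is enough to prove that
\begin{equation}\label{modulus}
w(x)-w(y)\le\omega(|x-y|)\qquad\hbox{for }x,y\in\overline\Omega .
\end{equation}

Let $y\in\partial\Omega$, let $x_0$ be the center of the exterior ball at $y$, and put $\beta(x)=\omega(|x-x_0|-R_\Omega)$. At the points of $\Omega$ where $\beta<M$,
\[
-\Delta_p\beta=(\omega')^{p-1}\Big(\lambda-\frac{N-1}{|x-x_0|}\Big)>A .
\]
Testing with $(\pm w-\beta)_+$ gives $|w(x)|\le\beta(x)\le\omega(|x-y|)$. So \eqref{modulus} holds if one of the two points is on $\partial\Omega$.

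If \eqref{modulus} fails, then $w(x)-w(y)-\omega(|x-y|)$ has a positive maximum at some $x\ne y$ in $\Omega$, and there $\omega<2M$. Put $e=(x-y)/|x-y|$, and let $\mathsf B$ be the Hessian of $\omega(|\cdot|)$ at $x-y$. By \cite[Theorem 3.2]{CIL}, for each $\sigma>0$ there are a limiting superjet $(\omega'e,\mathsf X)$ of $w$ at $x$ and a limiting subjet $(\omega'e,\mathsf Y)$ at $y$ such that
\[
\mathsf Xa\cdot a-\mathsf Yb\cdot b\le\mathsf B(a-b)\cdot(a-b)+\sigma|a-b|^2\qquad(a,b\in\RR^N).
\]
The choices $a=b$ and $a=-b=e$ give $\mathsf X\le\mathsf Y$ and $(\mathsf X-\mathsf Y)e\cdot e\le4\omega''+4\sigma$. By the comparison principle, $-A\le\Delta_pw\le A$ holds in the viscosity sense for test functions with nonzero gradient. Therefore, writing ${\rm tr}_{e^\perp}$ for the trace on $e^\perp$,
\begin{align*}
-2A&\le(\omega')^{p-2}\big[{\rm tr}_{e^\perp}(\mathsf X-\mathsf Y)+(p-1)(\mathsf X-\mathsf Y)e\cdot e\big]\\
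&\le4(p-1)(\omega')^{p-2}(\omega''+\sigma).
\end{align*}
As $\sigma\to0$, the last expression tends to $-4\lambda(\omega')^{p-1}\le-4\lambda$. This is a contradiction.
\end{proof}

\subsection{Limits are admissible}

We prove (a)$\Rightarrow$(b). Put $f_n=f(x,u_n)+g_n$, and let $\nu_n=-\nabla u_n/|\nabla u_n|$ where $\nabla u_n\neq0$. The sequence $f_n$ is bounded in $L^\infty$ and converges to $f(x,u)$ in $L^1$. We may assume $p_n\le2$.

\medskip\noindent\emph{Step 1. Convergence of the level sets.}
By Lemma \ref{gradient}, the fields $\z_n=|\nabla u_n|^{p_n-2}\nabla u_n$ satisfy $\limsup_n\|\z_n\|_\infty\le1$. A weak$^*$ limit point $\z$ has $\|\z\|_\infty\le1$ and $-\dv\z=f(x,u)$, so \eqref{dual} holds. By lower semicontinuity and Young's inequality,
\begin{align*}
\|u\|&\le\liminf_n\io|\nabla u_n|\le\limsup_n\io|\nabla u_n|\\
&\le\lim_n\io|\nabla u_n|^{p_n}=\io f(x,u)u\le\|u\| .
\end{align*}
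Hence $u$ is a solution, and both integrals converge to $\|u\|$. Since $|\xi|^p-|\xi|+p-1\ge0$, it follows that
\begin{equation}\label{ptoone}
\io\big||\nabla u_n|^{p_n}-|\nabla u_n|\big|\to0 .
\end{equation}

Consider the image of the vector measure $\nu_n|\nabla u_n|\,dx$ under the injective map $x\mapsto(x,u_n(x))$. Its action on $\Psi\in C^1_c(\RR^N\times\RR;\RR^N)$ is $\int_\RR\int_{\{u_n>t\}}\dv_x\Psi\,dx\,dt$. So these measures converge weakly$^*$ to $\nu\,\HH|_{\partial E_t}\otimes dt$, and we have just seen that their total variations converge. Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP} gives
\begin{equation}\label{resh}
\io\Phi(x,u_n,\nu_n)|\nabla u_n|\to\int_\RR\int_{\partial E_t}\Phi(x,t,\nu)\,d\HH dt
\end{equation}
for every continuous function $\Phi$.

\medskip\noindent\emph{Step 2. Variations depending on the level.}
Let $b\in C^1(\RR)$ be positive, and let $X\in C^1_c(\RR^N;\RR^N)$ satisfy $X\cdot\nu_\Omega<0$ on $\partial\Omega$. Fix $n$ and write $p=p_n$. The field $W=b(u_n)X$ is Lipschitz on $\RR^N$. For small $s>0$, the map ${\rm id}+sW$ is a bi-Lipschitz bijection of $\RR^N$ which sends $\overline\Omega$ into $\Omega$. So $w_s=u_n\circ({\rm id}+sW)^{-1}$ belongs to $W_0^{1,p}(\Omega)$, and by convexity
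\[
\frac1p\io|\nabla w_s|^p-\frac1p\io|\nabla u_n|^p\ge\io f_n(w_s-u_n).
\]
We divide by $s$ and let $s\to0$. On the left we change variables. On the right, $(w_s-u_n)/s\to-W\cdot\nabla u_n$ boundedly and a.e. Since $DW=b(u_n)DX+b'(u_n)X\otimes\nabla u_n$, the result is
\begin{multline*}
\io b(u_n)\Big(\frac1p\dv X-\nu_n\cdot DX\,\nu_n\Big)|\nabla u_n|^p-\io f_n\,b(u_n)\,X\cdot\nu_n|\nabla u_n|\\
+\io\frac{p-1}p|\nabla u_n|^p\,b'(u_n)\,X\cdot\nu_n|\nabla u_n|\ge0 .
\end{multline*}
By Lemma \ref{gradient}, the last integral is at most $C\io(b'(u_n)X\cdot\nu_n)_+|\nabla u_n|$, with $C$ independent of $n$, $b$ and $X$. Now let $n\to\infty$. Using \eqref{ptoone}, \eqref{resh}, \eqref{firstvar} and $\|g_n\|_\infty\to0$, we obtain
\begin{equation}\label{entropy}
\int_\RR\int_{\partial E_t}\Big[\big(H-f(x,t)\big)b(t)X\cdot\nu+C\big(b'(t)X\cdot\nu\big)_+\Big]d\HH dt\ge0 .
\end{equation}

\medskip\noindent\emph{Step 3. Localization.}
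The left side of \eqref{entropy} is continuous in $b\in C^1$ and in $X\in L^1(|Du|;\RR^N)$. So \eqref{entropy} holds for all $b\ge0$ and all bounded Borel fields $X$ which are nonpositive multiples of $\nu_\Omega$ on $\partial\Omega$. Indeed, such a field is approximated by fields $X_0-\phi\,\n$, with $X_0\in C_c^1(\Omega;\RR^N)$ and $\phi$ smooth and positive.

Take $X=-\chi_A\nu$, where $A\subset\Omega\cup\{u^+>0\}$ is a Borel set, and take $b\ge0$ nondecreasing. The second term in \eqref{entropy} vanishes. Since $A$ is arbitrary, \eqref{disint} shows that the mean value of $(f(x,\cdot)-H(x))\,b$ over $[u^-(x),u^+(x)]$ is nonnegative for $|Du|$--a.e.\ $x\in\Omega\cup\{u^+>0\}$. We apply this to $b=1$ and to countably many functions approximating $\chi_{(k,\infty)}$, $k$ rational. By continuity in $k$, this gives \eqref{Eplus}. In the same way, $X=\chi_A\nu$ with $A\subset\Omega\cup\{u^-<0\}$ and $b\ge0$ nonincreasing gives \eqref{Eminus}. \qed

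\subsection{Admissible solutions are critical in $L^1$}

We prove (b)$\Rightarrow$(c), assuming that no member of $\mathcal F$ has singular points. By (R1), this is so if $N\le7$.

\medskip\noindent\emph{Step 1. Common charts for all the levels.}
By (R2), the set $K=\bigcup_{E\in\mathcal F}\partial E$ is compact. Nested $C^1$ sets have the same normal where their boundaries meet. So the normals define a function $\nu$ on $K$, which is continuous by (R2).

Let $x_0\in K$. Choose coordinates $x=(x',x_N)$ with $x_0=0$ and $\nu(x_0)=e_N$. For some $r>0$, the cylinder $Q=\{|x'|<r,\ |x_N|<r\}$ has the following property. Whenever $E\in\mathcal F$ and $\partial E\cap Q\ne\emptyset$,
\[
E\cap Q=\{x\in Q:\ x_N<\gamma(x')\},
\]
where $\gamma$ is a $C^1$ function on $\{|x'|<r\}$, with $|\nabla\gamma|\le1$, whose graph lies in $\partial E$. Otherwise there would be sets $E_n\in\mathcal F$ violating this for $r=1/n$. A subsequence would converge to some $E\in\mathcal F$ with $x_0\in\partial E$, contradicting (R2).

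Cover $K$ by finitely many such cylinders $Q_i$. Take $0\le\zeta_i\in C_c^\infty(Q_i)$ with $\sum\zeta_i\le1$ everywhere and $\sum\zeta_i=1$ near $K$. If $\partial E_t$ meets $Q_i$ and $x\in Q_i$, let $y_{i,t}(x)=(x',\gamma(x'))$ be the vertical projection of $x$ on the corresponding graph. Define
\[
\xi_t(x)=\sum_i\zeta_i(x)\,\nu(y_{i,t}(x)),
\]
the sum running over those $i$ for which $\partial E_t$ meets $Q_i$. The field $\xi_t$ is continuous, $|\xi_t|\le1$, and $\xi_t=\nu$ on $\partial E_t$. By \eqref{graph}, for a.e.\ $t$,
\begin{equation}\label{divxi}
\dv\xi_t=\sum_i\zeta_i\,H(y_{i,t})+\sum_i\nabla\zeta_i\cdot\nu(y_{i,t}).
\end{equation}

Fix $M\ge\|u\|_\infty$ and $0<\varepsilon<1$. Below, $C$ denotes constants depending on $u$, $f$, $M$ and the functions $\zeta_i$, but not on $\varepsilon$, $t$ or $v$. In particular $|\dv\xi_t|\le C$. Choose $\eta>0$ such that $|f(x,s)-f(y,t)|\le\varepsilon$ whenever $|x-y|\le\eta$, $|s-t|\le\eta$ and $|s|,|t|\le M$.

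For $0<d<\frac12\min\{1,\eta,R_\Omega\}$ put $U_t=\{x:\dist(x,\partial E_t)<d\}$, the distance to the empty set being $+\infty$. We fix $d$ so small that, for all $t$:
\begin{itemize}
\item $\sum\zeta_i=1$ on $U_t$;
\item if $x\in U_t\cap\supp\zeta_i$, then $y_{i,t}(x)$ is defined, belongs to $Q_i$, and satisfies $|y_{i,t}(x)-x|\le2d$;
\item the last sum in \eqref{divxi} has modulus at most $\varepsilon$ on $U_t$.
\end{itemize}
The third condition can be met because $\sum\nabla\zeta_i=0$ on $U_t$ and $\nu$ is uniformly continuous. For a.e.\ $t$ it follows that
\begin{equation}\label{near}
\Big|\dv\xi_t(x)-f(x,t)-\sum_i\zeta_i(x)h_i(x,t)\Big|\le2\varepsilon\quad\hbox{a.e.\ in }U_t\cap\Omega,
\end{equation}
where
\[
h_i(x,t)=H(y_{i,t}(x))-f(y_{i,t}(x),t).
\]

\medskip\noindent\emph{Step 2. Two estimates for each level.}
Let $v\in BV(\Omega)$ with $\|v\|_\infty\le M$. Put
\[
V_t=\{v>t\},\quad\sigma_t=\chi_{V_t}-\chi_{E_t},\quad D_t=V_t\triangle E_t,\quad T=\{|v-u|>\eta\},
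\]
and $\varrho=\|v-u\|_1=\int|D_t|\,dt$. Then $|T|\le\varrho/\eta$, and
\[
J(v)-J(u)=\int_{-M}^M\mathcal E(t)\,dt,\qquad\mathcal E(t)=P(V_t)-P(E_t)-\io f(x,t)\sigma_t .
\]
On $D_t\setminus T$ we have $|u-t|\le\eta$. So \eqref{global} gives, for a.e.\ $t$,
\begin{equation}\label{bad}
\mathcal E(t)\ge-\varepsilon|D_t|-C|T| .
\end{equation}

For the second estimate, let $\psi_t=\varepsilon\min\{\dist(\cdot,\partial E_t),d\}$. The field $(1-\psi_t)\xi_t$ is continuous and has compact support, and its divergence differs from $\dv\xi_t$ by at most $C\varepsilon$. The divergence theorem on $V_t$ and on $E_t$ yields
\[
P(V_t)-P(E_t)\ge\int_{\partial^*V_t}\psi_t+\io\sigma_t\dv\xi_t-C\varepsilon|D_t| .
\]
Since $\psi_t=0$ on $\partial E_t$, the Sobolev inequality for $\psi_t\sigma_t$ gives
\[
\Sob^{-1}\varepsilon d\,|D_t\setminus U_t|^{\frac{N-1}N}\le\int_{\partial^*V_t}\psi_t+\varepsilon|D_t| .
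\]
On $D_t\setminus U_t$ we only know that $|\dv\xi_t-f(x,t)|\le C$. The resulting error $C|D_t\setminus U_t|$ is dominated by the left side of the last inequality as soon as $|D_t|\le\theta:=(\varepsilon d/(C\Sob))^N$. Using \eqref{near} on $U_t$, we conclude that
\begin{equation}\label{good}
\mathcal E(t)\ge\sum_i\int_{U_t}\zeta_i\,\sigma_t\,h_i(x,t)\,dx-C\varepsilon|D_t|\qquad\hbox{for a.e.\ }t\notin\mathcal B,
\end{equation}
where $\mathcal B=\{t:|D_t|>\theta\}$. Note that $|\mathcal B|\le\varrho/\theta$.

\medskip\noindent\emph{Step 3. Use of admissibility.}
Let $I(x)=\{t:\ x\in D_t\cap U_t\}$. We claim that, for each $i$ and a.e.\ $x\in\Omega\cap\supp\zeta_i$,
\begin{gather}
\int_{I(x)}\sigma_t(x)h_i(x,t)\,dt\ge0,\label{claim1}\\
\sigma_t(x)h_i(x,t)\ge-\varepsilon\quad\hbox{for a.e.\ }t\in I(x),\quad\hbox{if }x\notin T.\label{claim2}
\end{gather}
Let $Z$ be a $|Du|$--null Borel set outside which the conditions of Definition \ref{admissible} hold. Then $\HH(Z\cap\partial E_t)=0$ for a.e.\ $t$. By Fubini's theorem we may assume that $y_t:=y_{i,t}(x)\notin Z$ for a.e.\ $t\in I(x)$. We may also assume that $u^-(x)=u^+(x)=u(x)$.

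Suppose that $v(x)>u(x)$, so that $\sigma_t(x)=1$ on $I(x)$. For $t>u(x)$ the point $x$ lies outside $\overline{E_t}$, and its distance to $E_t$ is nondecreasing in $t$. So, up to its endpoints, $I(x)$ is an interval $(u(x),\tau)$, possibly empty. For $t$ in this interval, $y_t$ lies strictly below $x$ in $Q_i$. If $s<u(x)$, then $x\in E_s$, and hence $y_t\in E_s$. Therefore
\begin{equation}\label{order}
u(x)\le u^-(y_t)\le t\le u^+(y_t).
\end{equation}

Next, $y_t\in\Omega\cup\{u^-<0\}$ if $t\ne0$. Otherwise $y_t\in\partial\Omega$ and $t>0$, so that $\nu(y_t)=\nu_\Omega(y_t)$. Since $e_N\cdot\nu(y_t)\ge1/\sqrt2$ and $|x-y_t|<R_\Omega$, the point $x$ would lie in the exterior ball at $y_t$, which is impossible. Thus \eqref{Eminus} holds at $y_t$ for a.e.\ $t\in I(x)$.

By \eqref{interval} and \eqref{order}, $I(x)$ splits, up to a countable set, into two parts. The first is a countable disjoint union of intervals $(u^-(y),k)$ with $k=\min\{u^+(y),\tau\}$, on each of which $y_t$ is a fixed jump point $y$. By \eqref{Eminus}, the integral of $H(y)-f(y,t)$ over such an interval is nonnegative. On the second part $u^-(y_t)=u^+(y_t)=t$, and \eqref{Eminus} says that $h_i(x,t)\ge0$. This proves \eqref{claim1}. If $x\notin T$, then $0\le t-u^-(y_t)\le\eta$ by \eqref{order}. Hence
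\[
H(y_t)\ge f(y_t,u^-(y_t))\ge f(y_t,t)-\varepsilon,
\]
which is \eqref{claim2}. The case $v(x)<u(x)$ is symmetric: $\sigma_t(x)=-1$, the points $y_t$ lie above $x$, and \eqref{Eplus} is used.

\medskip\noindent\emph{Step 4. Conclusion.}
Using \eqref{claim1} on $T$ and \eqref{claim2} outside $T$, we get
\[
\int_{I(x)\setminus\mathcal B}\sigma_t(x)h_i(x,t)\,dt\ge-\varepsilon|v(x)-u(x)|-C|\mathcal B|\,\chi_T(x).
\]
We integrate \eqref{bad} over $\mathcal B$ and \eqref{good} over its complement, and obtain
\[
J(v)-J(u)\ge-C\varepsilon\varrho-C|\mathcal B|\,|T|\ge-C\varepsilon\varrho-\frac{C\varrho^2}{\theta\eta}\,.
\]
If $\varrho\le\varepsilon\theta\eta$, the right side is at least $-2C\varepsilon\varrho$. As $C$ does not depend on $\varepsilon$, (c) follows. \qed

\subsection{Construction of the approximating solutions}

We prove (c)$\Rightarrow$(a). Let $M=\|u\|_\infty+2$, and let $\hat f(x,s)=f(x,T_M(s))$, with primitive $\hat F$ and functional $\hat J$. For $v\in BV(\Omega)$ we have $\|v\|=\|T_M(v)\|+\|G_M(v)\|$ and $|\{|v|>M\}|\le\|v-u\|_1$. Hence
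\[
\hat J(v)\ge J(T_M(v))+\Big(1-\Sob\|\hat f\|_\infty\|v-u\|_1^{1/N}\Big)\|G_M(v)\| .
\]
Given $\varepsilon>0$, it follows from (c) that there is $\delta>0$ such that $\hat J(v)\ge J(u)-\varepsilon\|v-u\|_1$ for all $v\in BV(\Omega)$ with $\|v-u\|_1\le\delta$.

Let $v_p$ minimize
\[
I_p(v)=\frac1p\io|\nabla v|^p-\io\hat F(x,v)+2\varepsilon\|v-u\|_1
\]
among the functions $v\in W_0^{1,p}(\Omega)$ with $\|v-u\|_1\le\delta$. There are $\phi_j\in C_c^\infty(\Omega)$ with $\phi_j\to u$ in $L^1$ and $\io|\nabla\phi_j|\to\|u\|$ (see \cite{LS}). Using them as competitors, we find $\limsup_{p\to1}I_p(v_p)\le J(u)$. On the other hand, Young's inequality gives
\[
I_p(v_p)\ge J(u)+\varepsilon\|v_p-u\|_1-\frac{p-1}p|\Omega| .
\]
So $v_p\to u$ in $L^1$, and the constraint is inactive for $p$ close to $1$. Comparing $v_p$ with $v_p\pm s\phi$, we obtain
\[
\Big|\io|\nabla v_p|^{p-2}\nabla v_p\cdot\nabla\phi-\io\hat f(x,v_p)\phi\Big|\le2\varepsilon\|\phi\|_1,\qquad\phi\in W_0^{1,p}(\Omega).
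\]
That is, $-\Delta_pv_p=\hat f(x,v_p)+g_p$ with $\|g_p\|_\infty\le2\varepsilon$. Since $|\{|v_p|>M-1\}|\to0$, Lemma \ref{sup} shows that $\|v_p\|_\infty\le M$ for $p$ close to $1$. Then $\hat f(x,v_p)=f(x,v_p)$. Taking $\varepsilon=1/n$ and $p_n$ close enough to $1$ gives (a). The proof of Theorem \ref{teo1} is complete. \qed

\section{A Poho\v{z}aev identity, symmetry and explicit examples}

From now on $f$ does not depend on $x$. Unlike \cite[Proposition 4.1]{MS1}, the following identity requires no Sobolev regularity, and its boundary term has a sign in star-shaped domains.

\begin{proposition}\label{Pohozaev}
Every admissible solution of \eqref{problem} satisfies
\[
N\io F(u)-(N-1)\io uf(u)=\ido\big(F(u)-H_\Omega|u|\big)\,x\cdot\nu_\Omega ,
\]
and $F(u)-H_\Omega|u|\ge0$ a.e.\ on $\partial\Omega$.
\end{proposition}

\begin{proof}
By \eqref{firstvar}, $\int_{\partial E_t}H\,x\cdot\nu=(N-1)P(E_t)$ for a.e.\ $t$. The integral $\int_{\partial E_t}x\cdot\nu$ equals $N|E_t|$ if $t>0$ and $-N|\RR^N\setminus E_t|$ if $t<0$. So \eqref{disint} gives
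\[
N\io F(u)-(N-1)\|u\|=\int_{\RR^N}\big(f_{[u^-,u^+]}-H\big)\,x\cdot\nu\,d|Du| .
\]
Recall that $\|u\|=\io uf(u)$. By \eqref{RH2}, the last integrand vanishes in $\Omega$. On $\partial\Omega$ we have $|Du|=|u|\,\HH$, and where $u\ne0$ we have $f_{[u^-,u^+]}=F(u)/u$ and $(\nu,H)={\rm sign}(u)\,(\nu_\Omega,H_\Omega)$. This gives the identity. The inequality is in \eqref{RH2}.
\end{proof}

\subsection{Symmetry}

We recall Brock's continuous Steiner symmetrization $E^s$, $s\ge0$, of a bounded set of finite perimeter in a direction $e$ \cite{Br1,Br2}. Almost every line parallel to $e$ meets $E$ in finitely many intervals. Each interval keeps its length, and the coordinate $m$ of its midpoint along $e$ moves according to $\dot m=-m$. When two intervals meet, they merge and go on as one. We use the inequality
\begin{equation}\label{Brock}
P(E^s)\le P(E).
\end{equation}
It follows by approximation from two results of \cite{Br1,Br2}: the symmetrization is a contraction in $L^1$, and it does not increase $\int|\nabla w|$ for Lipschitz functions $w\ge0$ with compact support.

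Let now $E$ be a bounded $\Lambda$--minimizer. A regular point $y\in\partial E$ with $e\cdot\nu_E(y)\ne0$ is an endpoint of exactly one component of $E\cap(y+\RR e)$. Let $\ell(y)$ be the length of this component and $m(y)$ the coordinate of its midpoint. The initial normal velocity of the symmetrization is
\begin{equation}\label{velocity}
\varphi_E(y)=-m(y)\,e\cdot\nu_E(y)=\tfrac12\,\ell(y)\,|e\cdot\nu_E(y)|-(y\cdot e)\,e\cdot\nu_E(y).
\end{equation}
We put $\varphi_E=0$ at the other points of $\partial E$. By the area formula, a.e.\ line parallel to $e$ meets $\partial E$ in finitely many points, all regular and transversal. The contributions of the two ends of each interval cancel, so $\int_{\partial E}\varphi_E=0$.

\begin{lemma}\label{balls}
Let $E$ be a bounded $\Lambda$--minimizer and put $\mathcal I(E,e)=\int_{\partial E}H_E\,\varphi_E$. Then $\mathcal I(E,e)\le0$ for every $e$. If equality holds for a dense set of directions, then $E$ is a finite union of balls with disjoint closures and radii at least $N/\Lambda$.
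\end{lemma}

\begin{proof}
\emph{Step 1.} We show that
\begin{equation}\label{lower}
\mathcal I(E,e)\le\liminf_{s\to0^+}\frac{P(E^s)-P(E)}s\,.
\end{equation}
Let $\phi\in C_c^1(\RR^N)$, and let $V^s$ be the image of $E^s$ under ${\rm id}+s\phi e$. On each line the endpoints move with bounded speed and their number does not increase. By dominated convergence over the lines,
\[
\frac{|V^s\triangle E|}s\to\int_{\partial E}|\phi-m|\,|e\cdot\nu_E| .
\]
By \eqref{Brock} and lower semicontinuity, $P(E^s)\to P(E)$. So the first variation formula for $E^s$, Reshetnyak's theorem and \eqref{firstvar} give
\[
P(V^s)=P(E^s)+s\int_{\partial E}H_E\,\phi\,e\cdot\nu_E+o(s).
\]
Since $P(E)\le P(V^s)+\Lambda|V^s\triangle E|$, the right side of \eqref{lower} is at least
\[
-\int_{\partial E}H_E\,\phi\,e\cdot\nu_E-\Lambda\int_{\partial E}|\phi-m|\,|e\cdot\nu_E| .
\]
Letting $\phi\to m$ in $L^1(|e\cdot\nu_E|\,\HH|_{\partial E})$ proves \eqref{lower}. By \eqref{Brock}, $\mathcal I(E,e)\le0$.

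\smallskip\noindent\emph{Step 2.} By a chord we mean an open segment in $E$ whose endpoints $x,y$ are regular points of $\partial E$ at which the segment is transversal. Consider a chord parallel to $e=e_N$. Near it, $E$ is the region between the graphs of two $C^1$ functions $a<b$. Let $D$ be the part of this region over a small $(N-1)$--dimensional ball $B'$. On the lines over a neighborhood of $\overline{B'}$, the interval $(a,b)$ is at a distance bounded below from the other intervals. So for small $s$ it moves alone, and $(E\setminus D)^s=E^s\setminus D^s$. Therefore
\[
P(E^s)=P((E\setminus D)^s)+\mathcal A(s)-\int_{\partial B'}(b-a)\,d\mathcal H^{N-2},
\]
where $\mathcal A(s)$ is the total area of the graphs over $B'$ of the functions
\[
a-\tfrac12(1-\exp(-s))(a+b),\qquad b-\tfrac12(1-\exp(-s))(a+b).
\]
By \eqref{lower}, and \eqref{Brock} for $E\setminus D$,
\[
\mathcal I(E,e)\le\mathcal A'(0)=-\frac12\int_{B'}\Big(\frac{\nabla a}{\sqrt{1+|\nabla a|^2}}+\frac{\nabla b}{\sqrt{1+|\nabla b|^2}}\Big)\cdot(\nabla a+\nabla b).
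\]
The map $\xi\mapsto\xi/\sqrt{1+|\xi|^2}$ is odd and strictly monotone. So $\mathcal I(E,e)=0$ forces $\nabla a=-\nabla b$, that is,
\begin{equation}\label{mirror}
\nu_E(y)=\nu_E(x)-2(\nu_E(x)\cdot e)\,e .
\end{equation}
A chord persists when its direction is slightly changed. Thus, if $\mathcal I(E,e)=0$ for a dense set of directions, \eqref{mirror} holds for all chords.

\smallskip\noindent\emph{Step 3.} Let $B$ be a largest ball in a component of $E$. It touches $\partial E$ in at least two points. By (R1) all contact points are regular, and any two of them, $x$ and $y$, are joined by a chord. The points $y'\in\partial E$ close to $y$ are also joined to $x$ by chords. By \eqref{mirror}, the gradient of the function
\[
y'\mapsto\frac{(x-y')\cdot\nu_E(x)}{|x-y'|^2}
\]
at such a point is $-\nu_E(y')/|x-y'|^2$. So this function is constant on $\partial E$ near $y$. Its level set through $y$ is $\partial B\setminus\{x\}$, and hence $\partial E=\partial B$ near $y$. The contact set is therefore open and closed in $\partial B$, and $B$ is the whole component. All points of $\partial B$ are regular, so $\overline B$ is at a positive distance from the rest of $E$. Comparing $E$ with $E\setminus B$ gives $P(B)\le\Lambda|B|$. This bounds the radius from below, and with it the number of components from above.
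\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
If $\Omega$ is a ball, we place its center at the origin. Fix a direction $e$. Let $y$ be a jump point at which the boundaries $\partial E_t$, $u^-(y)<t<u^+(y)$, are regular; this excludes an $\HH$--null set. These boundaries have the same normal at $y$, and the length $\ell(y)$ in \eqref{velocity} does not increase with $t$. So $t\mapsto\varphi_{E_t}(y)$ is nonincreasing. We claim that, for a.e.\ such $y$,
\begin{equation}\label{cheb}
\int_{u^-(y)}^{u^+(y)}\big(H(y)-f(t)\big)\varphi_{E_t}(y)\,dt\ge0 .
\end{equation}
By \eqref{Eplus}, $\int_{u^-}^{u^+}(f-H)\,b\,dt\ge0$ for every bounded nondecreasing $b\ge0$. If $H=f_{[u^-,u^+]}$, constants may be added to $b$, and \eqref{cheb} follows. This covers the points of $\Omega$, and also those of $\partial\Omega$ when $F(u)=H_\Omega u$. If $\Omega$ is a ball and $y\in\partial\Omega$, then $\varphi_{E_t}(y)\le\varphi_\Omega(y)=0$, and we take $b=-\varphi_{E_t}(y)$.

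Off the jump set, $H=f(u^+)$ holds $|Du|$--a.e. So \eqref{disint}, \eqref{cheb} and $\int_{\partial E_t}\varphi_{E_t}=0$ give
\[
\int_0^\infty\mathcal I(E_t,e)\,dt\ge0 .
\]
By Lemma \ref{balls}, $\mathcal I(E_t,e)=0$ for a.e.\ $t>0$ and all $e$ in a countable dense set. The same lemma gives the conclusion for a.e.\ $t>0$.

The number of balls is bounded, and their radii are at least $N/\Lambda$. Passing to the limit in $t$, we see that the sets $\{u>t\}$, $t\ge0$, and $\{u\ge t\}$, $t>0$, are all finite unions of disjoint balls. By (R1), no two of these balls are tangent.
\end{proof}

\subsection{The critical exponent}

\begin{proof}[Proof of Theorem \ref{teo3}]
For $f(s)=|s|^{q-1}s$, Proposition \ref{Pohozaev} reads
\begin{equation}\label{power}
\Big(\frac N{q+1}-(N-1)\Big)\io|u|^{q+1}=\ido\big(F(u)-H_\Omega|u|\big)\,x\cdot\nu_\Omega .
\end{equation}
This proves (1), as well as the assertion on the trace in (3). Existence in (3) follows from \cite[Theorem 1.1]{MS1}, Remark \ref{rem-MS} and Theorem \ref{teo1}.

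Let $u\ge0$ be a nontrivial admissible solution, either in case (2), or in case (3) with $\Omega$ a ball. In case (2), \eqref{power} shows that $F(u)=H_\Omega u$ a.e.\ on $\partial\Omega$. So Theorem \ref{teo2} applies in both cases. Let $B_0$ be a component of $\{u>0\}$ and let $M$ be the essential supremum of $u$ on $B_0$. For $0<t<M$, the set $E_t\cap B_0$ contains a ball of radius $N/\Lambda$. Hence $\{u\ge M\}$ has a component $B\subset B_0$, which is a ball of some radius $r$, and $u=M$ on $B$. By Lemma \ref{levels}(1), equality holds in \eqref{dual} for the characteristic function of $\{u\ge M\}$, and so for that of each component. Thus $M^q=N/r$.

For $0<t<M$, let $B^t$ be the component of $E_t$ containing $B$, and let $r_t\ge r$ be its radius. The levels $s\ge0$ for which $B^t$ is a component of $E_s$ form an interval with endpoints $0\le a_t\le t\le b_t\le M$. Distinct spheres meet in an $\HH$--null set. So \eqref{interval}, used for rational levels, shows that $u^-=a_t$ and $u^+=b_t$ a.e.\ on $\partial B^t$. For a.e.\ $t$, the relation $H=f_{[u^-,u^+]}$ holds a.e.\ on $\partial B^t$, unless we are in case (3) and $B^t=\Omega$. When it holds,
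\begin{equation}\label{chain}
\frac{t^q}{q+1}\le f_{[a_t,b_t]}=\frac{N-1}{r_t}\le\frac{N-1}N\,M^q .
\end{equation}

In case (3) we have $\frac1{q+1}>\frac{N-1}N$, so \eqref{chain} is false for $t$ near $M$. Hence $B^t=\Omega$ for those $t$, and $u\equiv M=(N/R)^{1/q}$. This constant is admissible by Example \ref{ex-balls} below.

In case (2), the right side of \eqref{chain} is $f_{[0,M]}$. Since $f$ is strictly increasing, $a_t\to0$ as $t\to M$ along the levels for which \eqref{chain} holds. If $t<t'$ are two such levels near $M$, then $a_{t'}<t$, and so $B^{t'}=B^t$. It follows that $b_t=M$, $a_t=0$ and $B^t=B$. Thus $\partial B\subset\partial E_s$ for $0<s<M$. By (R2), $\partial B\subset\partial E_0$, so that $B=B_0$. Therefore $u=(N/r)^{N-1}$ on each component of $\{u>0\}$, where $r$ is its radius. Conversely, a solution of this form satisfies \eqref{RH2}, and it is admissible by Remark \ref{rem-RH}.
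\end{proof}

\subsection{Step functions and examples}

In an arbitrary domain, a bound on the Morse index reduces the limit to finitely many interfaces of constant mean curvature. For a bounded solution $w\in W_0^{1,p}(\Omega)$ of $-\Delta_pw=f(w)$, $1<p\le2$, consider the form
\[
\mathcal Q_w(\phi)=\int_{\{\nabla w\ne0\}}|\nabla w|^{p-2}\Big(|\nabla\phi|^2+(p-2)\frac{(\nabla w\cdot\nabla\phi)^2}{|\nabla w|^2}\Big)-\io f'(w)\phi^2 .
\]
We take it on the Lipschitz functions $\phi$ with compact support in $\{w\ne0\}$ such that $|\nabla\phi|\le C|\nabla w|$ for some $C$. The Morse index of $w$ is the supremum of the dimensions of the subspaces on which $\mathcal Q_w$ is negative definite. A larger class of test functions would only increase it.

\begin{proposition}
Assume that $f\in C^1(\RR\setminus\{0\})$ and $f'>0$ there. Let $u$ satisfy {\rm(a)} with $g_n=0$, and let each $u_n$ have Morse index at most $m$. Then $u$ takes at most $m$ nonzero values. Almost everywhere on the interface in $\Omega$ between two values $a<b$, the mean curvature equals $(F(b)-F(a))/(b-a)$.
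\end{proposition}

\begin{proof}
If the essential range of $u$ contains $m+1$ nonzero points, there are $b_0,\dots,b_m\in C_c^1(\RR\setminus\{0\})$ with disjoint supports and $b_j(u)\not\equiv0$. The functions $b_j(u_n)$ are orthogonal for $\mathcal Q_{u_n}$, and
\[
\mathcal Q_{u_n}(b_j(u_n))=(p_n-1)\io|\nabla u_n|^{p_n}b_j'(u_n)^2-\io f'(u_n)b_j(u_n)^2 .
\]
This tends to $-\io f'(u)b_j(u)^2<0$, contradicting the bound on the index. The last assertion is \eqref{RH}.
\end{proof}

The first example shows how many solutions are discarded. The other two show that neither the inequalities \eqref{oleinik} nor the terms $g_n$ can be left out of Theorem \ref{teo1}.

\begin{example}\label{ex-balls}\rm
Let $B_r=B_r(0)\subset\Omega$ and $c>0$, and assume $f(0)=0$ and $f(c)=N/r$. Then $u=c\chi_{B_r}$ is a solution, with
\[
\z(x)=-\frac xr\ \hbox{ in }B_r,\qquad\z(x)=-\frac{r^{N-1}x}{|x|^N}\ \hbox{ outside }B_r .
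\]
Let $f(s)=|s|^{q-1}s$, so that $f_{[0,c]}=\frac N{(q+1)r}$, while $H=\frac{N-1}r$. If $\overline{B_r}\subset\Omega$, then $u$ is admissible exactly when $q=\frac1{N-1}$. If $B_r=\Omega$, then $u$ is the constant solution of \cite[Section 4]{MS1}, and it is admissible exactly when $q\le\frac1{N-1}$.
\end{example}

\begin{example}\rm
Let $\overline{B_1}\subset\Omega$. Choose $f$ with $f(0)=0$, $f(1)=N$, $F(1)=N-1$, and $F(k)>(N-1)k$ for some $k\in(0,1)$. The solution $u=\chi_{B_1}$ satisfies \eqref{RH2}, so it is stationary for $J$ under inner variations. It violates \eqref{Eminus}, and therefore it is not a limit as in (a).
\end{example}

\begin{example}\label{ex-torsion}\rm
Let $\Omega=B_1$ and $f\equiv N$. Every constant $c\ge0$ is an admissible solution. It minimizes $J$, so it satisfies (c) and (a). However, the only solution in $W_0^{1,p}(B_1)$ of the unperturbed equation $-\Delta_pu=N$ is
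\[
u_p(x)=\frac{p-1}p\Big(1-|x|^{\frac p{p-1}}\Big),
\]
which tends to $0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ABD} G. Alberti, G. Bouchitt\'e and G. Dal Maso, The calibration method for the Mumford--Shah functional and free-discontinuity problems. \emph{Calc. Var. Partial Differential Equations} \textbf{16} (2003), 299--333.

\bibitem{AOP} C.O. Alves, A. Ourraoui and M.T.O. Pimenta, Multiplicity of solutions for a class of quasilinear problems involving the $1$--Laplacian operator with critical growth. arXiv:2107.00374.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}. Oxford University Press, 2000.

\bibitem{ABCM} F. Andreu, C. Ballester, V. Caselles and J.M. Maz\'on, The Dirichlet problem for the total variation flow. \emph{J. Funct. Anal.} \textbf{180} (2001), 347--403.

\bibitem{Anze} G. Anzellotti, Pairings between measures and bounded functions and compensated compactness. \emph{Ann. Mat. Pura Appl.} \textbf{135} (1983), 293--318.

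\bibitem{BLN} C. Bardos, A.Y. Le Roux and J.-C. N\'ed\'elec, First order quasilinear equations with boundary conditions. \emph{Comm. Partial Differential Equations} \textbf{4} (1979), 1017--1034.

\bibitem{Br1} F. Brock, Continuous Steiner-symmetrization. \emph{Math. Nachr.} \textbf{172} (1995), 25--48.

\bibitem{Br2} F. Brock, Continuous rearrangement and symmetry of solutions of elliptic problems. \emph{Proc. Indian Acad. Sci. Math. Sci.} \textbf{110} (2000), 157--204.

\bibitem{CCN} V. Caselles, A. Chambolle and M. Novaga, The discontinuity set of solutions of the TV denoising problem and some extensions. \emph{Multiscale Model. Simul.} \textbf{6} (2007), 879--894.

\bibitem{CIL} M.G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.} \textbf{27} (1992), 1--67.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry and related properties via the maximum principle. \emph{Comm. Math. Phys.} \textbf{68} (1979), 209--243.

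\bibitem{GV} M. Guedda and L. V\'eron, Quasilinear elliptic equations involving critical Sobolev exponents. \emph{Nonlinear Anal.} \textbf{13} (1989), 879--902.

\bibitem{IL} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. \emph{J. Differential Equations} \textbf{83} (1990), 26--78.

\bibitem{KS} B. Kawohl and F. Schuricht, Dirichlet problems for the $1$--Laplace operator, including the eigenvalue problem. \emph{Commun. Contemp. Math.} \textbf{9} (2007), 515--543.

\bibitem{KSt} R.V. Kohn and P. Sternberg, Local minimisers and singular perturbations. \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{111} (1989), 69--84.

\bibitem{LS} S. Littig and F. Schuricht, Convergence of the eigenvalues of the $p$--Laplace operator as $p$ goes to $1$. \emph{Calc. Var. Partial Differential Equations} \textbf{49} (2014), 707--727.

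\bibitem{LM} S. Luckhaus and L. Modica, The Gibbs--Thompson relation within the gradient theory of phase transitions. \emph{Arch. Rational Mech. Anal.} \textbf{107} (1989), 71--83.

\bibitem{Mag} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}. Cambridge University Press, 2012.

\bibitem{MiS} Z. Milbers and F. Schuricht, Necessary condition for eigensolutions of the $1$--Laplace operator by means of inner variations. \emph{Math. Ann.} \textbf{356} (2013), 147--177.

\bibitem{MS1} A. Molino Salas and S. Segura de Le\'on, Elliptic equations involving the $1$--Laplacian and a subcritical source term. \emph{Nonlinear Anal.} \textbf{168} (2018), 50--66. Numbering as in arXiv:1707.01934.

\bibitem{MS2} A. Molino and S. Segura de Le\'on, Gelfand type problems involving the $1$--Laplacian operator. arXiv:2005.13657.

\bibitem{Mo} R. Moser, The inverse mean curvature flow and $p$--harmonic functions. \emph{J. Eur. Math. Soc.} \textbf{9} (2007), 77--83.

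\bibitem{Ol} O.A. Ole\u{\i}nik, Uniqueness and stability of the generalized solution of the Cauchy problem for a quasi-linear equation. \emph{Uspekhi Mat. Nauk} \textbf{14} (1959), no. 2, 165--170.

\bibitem{OP} J.C. Ortiz Chata and F. Petitta, Existence, non-existence and degeneracy of limit solutions to $p$--Laplace problems involving Hardy potentials as $p\to1^+$. arXiv:2401.15406.

\bibitem{Po} S.I. Poho\v{z}aev, On the eigenfunctions of the equation $\Delta u+\lambda f(u)=0$. \emph{Dokl. Akad. Nauk SSSR} \textbf{165} (1965), 36--39.

\bibitem{Ta} I. Tamanini, Boundaries of Caccioppoli sets with H\"older-continuous normal vector. \emph{J. Reine Angew. Math.} \textbf{334} (1982), 27--39.

\end{thebibliography}

\end{document}
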